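# Square primitive parts in second-order linear recurrence sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi_n$ be the primitive part of the $n$th term of a Lucas sequence $x_{n+2}=bx_{n+1}+cx_n$. For every even $c$, and either sign of the discriminant, we show that $\pm\phi_n$ is not a square if $n$ is squarefree and $\varphi(n)/n$ is small. These are the squarefree indices that the $abc$-conjecture leaves open. For a class of sequences with $c$ odd, we show that $\phi_n$ is a square for only $O((\log X)^2)$ odd $n\le X$. Both results give cases of Granville's conjecture on primitive prime factors of odd multiplicity.

## 1. Introduction

### 1a. Repunits and squares

Granville [5] showed that no product of distinct repunits $11,111,\dots$ is a square, and he settled the same question in every base $a\equiv2\pmod 4$. In base $48$, or in base $-7$, the Jacobi symbols behind his proof say nothing about most indices. The main difficulty is to decide whether the cyclotomic values $\Phi_n(a)$, from which the repunits are built, can be squares. We approach this by passing from $a$ to its roots $a^{1/N}$. Here are two special cases of our results.

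- If $a\ne0$ is even, then $\Phi_n(a)$ is not a square when $n=2\cdot3\cdot5\cdots p$ and $p$ is large. If the $abc$-conjecture holds, then it is not a square for any large squarefree $n$.
- The base $-7$ repunits $(7^n+1)/8$, with $n\le X$ odd, satisfy only $O((\log X)^2)$ independent multiplicative relations modulo squares.

### 1b. Lucas sequences

Let $b,c$ be non-zero coprime integers, and define $x_0=0$, $x_1=1$ and $x_{n+2}=bx_{n+1}+cx_n$. Let $\alpha,\beta$ be the roots of $Z^2-bZ-c$, and put $\Delta=b^2+4c$ and $\gamma=\beta/\alpha$. We assume that $\gamma$ is not a root of unity. Then
$$x_n=\prod_{m\mid n,\ m>1}\phi_m,\qquad\text{where}\quad \phi_m=\alpha^{\varphi(m)}\Phi_m(\gamma)\in\mathbb Z .$$
A prime factor of $x_n$ is *primitive* if it does not divide $\Delta x_1\cdots x_{n-1}$. We write $\square$ for the square of an integer, and $e(n)=n/\prod_{p\mid n}p$.

Granville [5, §7] conjectured that, for all large $n$, some primitive prime factor divides $x_n$ to an odd power. He proved this for all $n\ge7$ when $\Delta>0$ and $c\equiv2\pmod 4$. If $(n,\phi_n)=1$, the assertion is simply that $\phi_n\neq\pm\square$. This coprimality fails for only $O(X^{2/3})$ integers $n\le X$ (see section 2a).

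Our first theorem allows any positive power of $2$ in $c$, and either sign of $\Delta$.

**Theorem 1.** *Suppose that $c$ is even, and let $E\ge1$. There exists $\delta=\delta(b,c,E)>0$ such that if $e(n)\le E$ and $\varphi(n)<\delta n$, then $\phi_n\ne d\,\square$ for every integer $d$ with $|d|\le E$.*

**Corollary 1.** *Suppose that $c$ is even. If $n$ is squarefree, $(n,\phi_n)=1$ and $\varphi(n)/n$ is sufficiently small, then $x_n$ has a primitive prime factor of odd multiplicity. In particular this holds for $n=2\cdot 3\cdot5\cdots p$ once $p$ is large.*

**Corollary 2.** *Assume the $abc$-conjecture, and suppose that $c$ is even. For each $E$ there are only finitely many $n$ with $e(n)\le E$ and $\phi_n=d\,\square$, $|d|\le E$. In particular Granville's conjecture holds for every large squarefree $n$ that is coprime to $\phi_n$.*

Our second theorem concerns sequences with $c$ odd. Like Theorem 1, it is unconditional.

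**Theorem 2.** *Suppose that $c>0$ and that $\Delta/64$ is the square of a $2$-adic integer. The sets $I$ of odd integers in $[3,X]$ for which $\prod_{n\in I}x_n$ is a square form a vector space over $\mathbb F_2$ of dimension $O_{b,c}((\log X)^2)$.*

The hypothesis holds whenever $c>0$ and $\Delta\equiv64\pmod{512}$. It also holds for the sequence whose odd-indexed terms are $(r^n+s^n)/(r+s)$, where $r,s$ are coprime positive integers and $8\mid r+s$.

**Corollary 3.** *For the sequences in Theorem 2, $\phi_n$ is a square for only $O((\log X)^2)$ odd $n\le X$. Granville's conjecture fails for at most $O((\log X)^2)$ odd $n\le X$ with $(n,\phi_n)=1$, and for at most $O(X^{2/3})$ odd $n\le X$ altogether.*

We do not prove the full conjecture. Section 6 describes what remains.

### 1c. Jacobi symbols and the $abc$-conjecture

Primitive prime factors exist for all large $n$, by Schinzel [10], and indeed for all $n>30$, by Bilu, Hanrot and Voutier [3]. Much less is known about their multiplicities. For example, Bachmann's unconditional proof [1] that there are infinitely many non-Wieferich primes in base $2$ dates only from 2026.

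Granville's method, which develops ideas of Terjanian and Rotkiewicz, is to find $m$ for which the Jacobi symbol $(x_m/\phi_n)$ equals $-1$. However, suppose that $b,\Delta>0$, that $4\mid c$ or $2\mid b$, and that $n$ is odd and not a prime power. Then this symbol equals $1$ for every $m$ coprime to $n$ [5, Corollaries 6.3 and 6.4].

The $abc$-conjecture implies that $x_n$ has a small powerful part (Silverman [13], Ribenboim and Walsh [9]). This gives Granville's conjecture when $\varphi(n)/n$ is bounded away from $0$. When $\varphi(n)/n\to0$, the factor $\phi_n$ is too small a part of $x_n$ to be detected without good control of the constants in $abc$. Theorem 1 deals with precisely this range.

Proofs of Vojta's height inequality, which contains $abc$, were announced in December 2026; see the accounts in [15] and [16]. We have not verified them, and we use $abc$ only as a hypothesis in Corollary 2.

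### 1d. Sketches of the proofs

Both proofs begin with one observation. If $z^N=\gamma$ and $(N,n)=1$, then $\Phi_n(\gamma)$ is the product of the numbers $\Phi_n(\eta z)$ with $\eta^N=1$, and these are essentially coprime. So if $\phi_n$ is a square, then adjoining $\sqrt{\Phi_n(z)}$ gives an extension whose ramification is bounded independently of $n$. Moreover, if $N$ is large enough, one can prove $2$-adically that this extension is non-trivial, even when no $2$-adic obstruction exists for $N=1$.

For Theorem 1 we note that $\Phi_n$ is a square modulo each odd prime dividing $n$. Those primes must therefore split in all of our extensions. A second moment argument, in the spirit of the square sieve [7], shows that they are sparse.

For Theorem 2 we take $N$ to be a power of $2$. The primes above $2$ then fall into two types, exchanged by complex conjugation. At one type $z-1$ has at least twice the valuation that it has at the other. For a suitable $N$ our extension is ramified at only one type. The Ferrero–Washington theorem restricts such extensions, by a descent familiar in the Iwasawa theory of Kummer towers (compare [6]). A lemma on modules turns that restriction into a count.

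## 2. Elementary properties of the primitive part

### 2a. Deduction of the corollaries

We use the following standard facts [5, Corollary 3 and Lemma 3]. Let $p$ be a prime dividing $\phi_n$, and let $n_p$ be the least positive index with $p\mid x_{n_p}$.

- If $p\nmid n$, then $p$ is a primitive prime factor of $x_n$, and it divides $x_n$ and $\phi_n$ to the same power.
- If $p\mid n$, then $n/n_p$ is a power of $p$ and $n_p\le p+1$. If also $p\nmid2\Delta$, then $p^2\nmid\phi_n$.

Thus if $(n,\phi_n)=1$ and $\phi_n\neq\pm\square$, then $x_n$ has a primitive prime factor of odd multiplicity. The second fact shows that $n=2\cdot3\cdots p$ is coprime to $\phi_n$ for $p\ge7$. Hence Corollary 1 follows from Theorem 1.

We next count the $n\le X$ for which some prime $p$ divides $(n,\phi_n)$. The primes $p\le X^{2/3}$ give $O(X^{2/3})$ such $n$. A larger prime $p\nmid\Delta$ gives at most $n=pn_p$, where $n_p<X^{1/3}$. Since $x_m$ has $O(m)$ prime factors, there are $O(X^{2/3})$ such primes.

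The expression for the $x_n$ in terms of the $\phi_m$ is unitriangular. So Theorem 2 is equivalent to the same statement for the $\phi_n$. As $\phi_n>0$ when $\Delta>0$ and $n>2$, Corollary 3 follows.

*Proof of Corollary 2.* Let $H=\max(|\alpha|,|\beta|)>1$ and $y_n=\alpha^n+\beta^n$. In the identity
$$y_n^2-\Delta x_n^2=4(-c)^n$$
the terms have greatest common divisor at most $4$, and the largest has size at least $H^{2n}$. Since $0<|y_n|\le2H^n$, the $abc$-conjecture gives $\operatorname{rad}(x_n)\ge H^{n-o(n)}$.

Bateman's bound [2] for the coefficients of $\Phi_m$ gives $|\phi_m|\le m^{\tau(m)}H^{\varphi(m)}$, where $\tau$ is the divisor function. So if $\phi_n=d\,\square$ with $|d|\le E$, then
$$\operatorname{rad}(x_n)\le|d\phi_n|^{1/2}\prod_{m\mid n,\ 1<m<n}|\phi_m|\le H^{n-\varphi(n)/2+o(n)}.$$
Therefore $\varphi(n)/n\to0$ along any infinite sequence of such $n$. This contradicts Theorem 1. ∎

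### 2b. Passing to roots

For $m>1$ we have $\Phi_m(Z)=\prod_\zeta(1-\zeta Z)$, the product being over the primitive $m$th roots of unity. Hence if $(m,Nn_1)=1$, then
$$\Phi_m(Z^N)=\prod_{\eta^N=1}\Phi_m(\eta Z)\qquad\text{and}\qquad\Phi_{n_1m}(Z)=\prod_\xi\Phi_m(\xi Z),\tag{1}$$
where $\xi$ runs over the primitive $n_1$th roots of unity.

**Lemma 1.** *Let $f$ be a product of polynomials $\Phi_m$ with $m>2$ and $(m,Q)=1$. Let $\Omega$ be a set of $Q$th roots of unity containing $1$, and let $z\neq0$ lie in a number field $F$. Suppose that*
$$\prod_{\eta\in\Omega}f(\eta z)\in dF^{*2}$$
*for some non-zero integer $d$. Then $f(z)$ has even valuation at every prime $\mathfrak p$ of $F$ that does not divide $dQ$.*

*Proof.* If $z$ is not a unit at $\mathfrak p$, then the valuation of $f(z)$ is either $0$ or $\deg f$ times that of $z$, and $\deg f$ is even.

Now let $z$ be a unit at $\mathfrak p$, and suppose that $\mathfrak p\mid f(z)$. Extend the valuation to $\overline{\mathbb Q}$. In the residue field $z$ has order coprime to $Q$. Since $\mathfrak p\nmid Q$, this is false for $\eta z$ whenever $1\ne\eta\in\Omega$. Each such $f(\eta z)$ is therefore a unit, and $f(z)$ has the same valuation as the whole product. ∎

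## 3. Lucas sequences with $c$ even

### 3a. The tool needed to show that $\Phi_m(z)$ is not a square

Let $\mathbb U$ be the maximal unramified extension of $\mathbb Q_2$. Let $N$ be odd, let $\pi^N=2$, and let $\mathcal O$ be the ring of integers of $\mathbb U(\pi)$. Recall that if $u-1$ has odd, positive $\pi$-adic valuation smaller than that of $4$, then $u$ is not a square. In particular $-1$ is not a square in $\mathbb U(\pi)$.

**Lemma 2.** *Let $z=\rho w\pi^v$, where $\rho$ is a root of unity of odd order, $w\in\mathbb Z_2^*$ and $v\ge1$. Let $m$ have an odd prime factor, and put $V=e(m)v$. Suppose that*
$$N>2V\qquad\text{and}\qquad2N\not\equiv V\pmod 8.\tag{2}$$
*Then $a\Phi_m(z)$ is not a square in $\mathbb U(\pi)$, for any $a\in\mathbb Q_2^*$.*

*Proof.* We have $\mathbb Q_2^*\subset\{\pm1,\pm2\}\mathbb U^{*2}$, and $2\Phi_m(z)$ has odd valuation. So we may assume that $a=\pm1$. Now $\Phi_m(Z)=1\pm Z^{e(m)}+\cdots$, so $\pm\Phi_m(z)-1$ has valuation $V$. This settles the case of odd $V$.

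Let $V=2W$, and let $q$ be the product of the odd primes dividing $m$. Then $\Phi_m(z)\equiv\Phi_q(\pm u^2)\pmod4$, where $u$ is $\pi^W$ times a root of unity of odd order. We apply one of the identities
$$1-y^2=(1-y)^2\Big(1+2\sum_{j\ge1}y^j\Big),\qquad1+y^2=(1-y)^2\Big(1+2\sum_{j\ge1}jy^j\Big)$$
with $y=\zeta u$, and multiply over the primitive $q$th roots of unity $\zeta$. This gives
$$\pm\Phi_m(z)=\Phi_q(u)^2(1+2h),\qquad h\equiv\sum_{j\ge0}h_ju^j\pmod 2,\qquad h_j\in\{0,1\}.$$
Since $\sum\zeta=\sum\zeta^2=\pm1$, we have $h_1=1$. Moreover either $h_2=1$, or else $h_j=0$ for all even $j>0$.

Suppose that $1+2h=(1+2s)^2$, so that $s^2+s=h/2$. The valuation of $s$ then exceeds $-N/2$. Work in $\pi^{-N}\mathcal O/\mathcal O$, which has basis $\pi^{-1},\dots,\pi^{-N}$ over $\overline{\mathbb F}_2$. Write $s=\sum_{i<N/2}s_i\pi^{-i}$ and $h/2=\sum a_i\pi^{-i}$ there. Then $a_i=s_i+s_{i/2}^2$, where absent terms are zero. Hence:

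(A) $a_i=0$ if $i$ is odd and $i>N/2$;

(B) $a_{2i}=a_i^2$ if $i$ is odd and $N/2<2i\le N$.

On the other hand, $a_i\ne0$ exactly when $i=N-jW$ with $h_j=1$. As $N>4W$, condition (A) rules out $h_0=1$ and $h_2=1$. Since $h_1=1$, it also forces $W$ to be odd. It follows that $a_i=0$ for every odd $i$. But $a_{N-W}\neq0$, and $N-W\equiv2\pmod4$ by (2). This contradicts (B). ∎

### 3b. A family of quadratic extensions

For the rest of section 3 we suppose that $c$ is even, that $e(n)\le E$, and that $\phi_n=d\,\square$ with $|d|\le E$. Constants may depend on $b,c,E$, but not on $n$. We must bound $n/\varphi(n)$, so we may assume that $n$ has at least four distinct prime factors.

Let $S$ consist of the primes up to $E$ and the primes dividing $6bc\Delta$. Put $k=\mathbb Q(\alpha)$, so that $\Phi_n(\gamma)\in dk^{*2}$. Since $b$ is odd, $Z^2-bZ-c$ has two roots in $\mathbb Z_2$, one of which is a unit. We label the roots and embed $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_2$ so that $\gamma\in2^v\mathbb Z_2^*$, where $2^v\,\|\,c$.

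Let $N$ be a power of an odd prime $\ell$. Write $n=n_1m$, where $n_1$ is a power of $\ell$ and $\ell\nmid m$. Choose a primitive $n_1$th root of unity $\xi$, and define
$$z^N=\xi\gamma,\qquad t=z+z^{-1},\qquad\theta=z^{-\varphi(m)/2}\Phi_m(z)=g_m(t).$$
Here $g_m$ is the minimal polynomial of $2\cos(2\pi/m)$. As $4\mid\varphi(m)$, the numbers $\theta$ and $\Phi_m(z)$ differ by a square in $k(z)$.

**Proposition 1.** *With this notation:*

(i) *The field $k(z,\sqrt\theta)$ is unramified over $\mathbb Q$ at all primes outside $S\cup\{\ell\}$.*

(ii) *If $p\mid m$ and $p\notin S$, then $\theta$ is a non-zero square modulo every prime of $\mathbb Q(t)$ above $p$.*

(iii) *If (2) holds, then neither $-1$ nor any non-zero rational multiple of $\theta$ is a square in $k(z)$.*

*Proof.* By (1) we have $\Phi_n(\gamma)=\prod_{\eta\in\Omega}\Phi_m(\eta z)$, where $\Omega$ is the set of $\eta$ for which $\eta^N\xi$ has order $n_1$. Since $\gamma$ is a unit outside $c$, part (i) follows from Lemma 1 with $Q=n_1N$.

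For (ii), first note that $p\nmid\phi_n$. Otherwise $p$ would divide $\phi_n$ exactly once, by section 2a, and so would divide $d$. Thus $\theta$ is a unit above $p$. Write $m=p^am'$ with $p\nmid m'$, and note that $m'>2$. The congruence $\Phi_m\equiv\Phi_{m'}^{\varphi(p^a)}\pmod p$ gives
$$\theta\equiv g_{m'}(t)^{\varphi(p^a)}\pmod p,$$
and the exponent is even.

Every element of $\mathbb Z_2^*$ has an $N$th root in $\mathbb Z_2^*$. So our embedding sends $k(z)$ into $\mathbb U(\pi)$, and sends $z$ to a number of the form considered in Lemma 2. This proves (iii). ∎

### 3c. Many primes do not divide $n$

**Lemma 3.** *There are constants $y_0,c_0>0$ with the following property. For every $y\ge y_0$, each odd residue class modulo $4$ contains at least $c_0y/\log y$ primes in $(y,2y]$ that do not divide $n$.*

*Proof.* Take $\ell=3$ in section 3b, and let $N$ be the least power of $3$ satisfying (2). Consecutive powers of $3$ differ modulo $4$, so $N\le18Ev$. Also $n_1\le3E$. Hence $F=k(z)$ has bounded degree. By Proposition 1(i) and Hermite's theorem, the pair $F\subset F(\sqrt\theta)$ belongs to a finite list that does not depend on $n$.

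By Proposition 1(iii), $F(\sqrt\theta,\sqrt{-1})$ has degree $4$ over $F$. Chebotarev's theorem therefore gives $\gg y/\log y$ primes of $F$ that are inert in $F(\sqrt\theta)$ and whose norm is a rational prime in $(y,2y]$ in a prescribed odd class modulo $4$. Each rational prime arises boundedly often. By Proposition 1(ii), none of them divides $n$ once $y$ is large. ∎

### 3d. Sieving the prime factors of $n$

We need two standard estimates. First, a field $K$ of degree $g$ that is unramified outside a set of primes $\Sigma$ has discriminant satisfying [12, §1]
$$\log|D_K|\le g\sum_{p\in\Sigma}\log(pg).\tag{3}$$

Second, let $\chi$ be the character of an extension $K'/K$ of degree $1$ or $2$. Let $a(p)$ be the sum of $\chi(\mathfrak p)$ over the primes of $K$ of norm $p$. Then, for $1<\sigma\le2$,
$$\sum_p\frac{a(p)\log p}{p^\sigma}\le\frac{\epsilon_\chi}{\sigma-1}+\frac12\log|D_{K'}|+O(g),\tag{4}$$
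where $\epsilon_\chi=1$ if $\chi$ is trivial and $\epsilon_\chi=0$ otherwise. To see this, take real parts in the Hadamard formula for $-L'/L(\sigma,\chi)$ [8, Theorem 5.6]. Each zero contributes negatively, the conductor is at most $|D_{K'}|$, and the gamma factors contribute $O(g)$. Prime powers and primes of higher degree also contribute $O(g)$.

*Proof of Theorem 1.* We will show that
$$A(X):=\sum_{p\mid n,\ p\le X}\frac{\log p}p\ll(\log X)^{3/4}\qquad\text{for all }X\ge2.\tag{5}$$
This suffices, because it gives
$$\sum_{p\mid n}\frac1p=\int_2^\infty\frac{A(X)\,dX}{X(\log X)^2}\ll1,$$
and hence $n/\varphi(n)\ll1$.

We may assume that $X$ is large. Put $y=(\log X)^{1/3}$ and $\sigma=1+1/\log X$. By Lemma 3 there is a set $\mathcal N$ of $J\gg y/\log y$ primes $N\in(y,2y]$ that do not divide $n$ and that satisfy (2) with $m=n$. For each of them, section 3b provides $z_N,t_N,\theta_N$, with $z_N^N=\gamma$. Put $K_N=\mathbb Q(t_N)$.

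The $2$-adic valuation of $t_N$ is $-v/N$, so $K_N$ has degree $N$. The conjugates of $t_N$ are
$$\tau_j=\eta^jz_N+\eta^{-j}z_N^{-1}\qquad(j\bmod N),$$
where $\eta$ is a primitive $N$th root of unity. The Galois group permutes the indices $j$ by affine maps. The Galois closure $\widetilde K_N$ contains $\eta+\eta^{-1}=(\tau_1+\tau_{-1})/\tau_0$, so its degree lies between $N(N-1)/2$ and $N(N-1)$.

Call a prime $p$ *good* if $p\notin S\cup\mathcal N$. A Frobenius element at a good prime $p$ acts on the indices by $j\mapsto\pm pj+j_0$. So the number $r_N(p)$ of primes of $K_N$ of norm $p$ has these two properties:

- $r_N(p)=1$ if $p\not\equiv\pm1\pmod N$;
- $r_N(p)\le1$ unless $p$ splits completely in $\widetilde K_N$.

Let $a_N(p)$ be the quantity $a(p)$ for the extension $K_N(\sqrt{\theta_N})/K_N$. If $p$ is good and divides $n$, then $a_N(p)=r_N(p)$ by Proposition 1(ii). Let $w(p)$ be the number of $N\in\mathcal N$ with $p\equiv\pm1\pmod N$. For good $p\mid n$ we thus have $\sum_Na_N(p)\ge J-w(p)\ge0$, and so
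$$1\le\frac1{J^2}\Big(\sum_{N\in\mathcal N}a_N(p)\Big)^2+\frac{2w(p)}J.$$
The primes that are not good contribute $O(1)$ to $\sum(\log p)/p$. Summing over $p$, and using the Brun–Titchmarsh inequality for the last term, we obtain
$$A(X)\ll1+\frac{\log X}y+\frac1{J^2}\sum_{N,N'\in\mathcal N}\ \sum_{p\text{ good}}\frac{a_N(p)a_{N'}(p)\log p}{p^\sigma}.\tag{6}$$

All the fields used below have degree $O(y^2)$. By Proposition 1(i) and (3), their discriminants have logarithm $O(y^2\log y)$. Restricting (4) to good primes changes it by $O(y^2)$.

When $N=N'$ we use $|a_N(p)|\le r_N(p)$, and apply (4) to the trivial characters of $\mathbb Q$ and $\widetilde K_N$. The inner sum in (6) is then
$$\ll\log X+\frac{N^2}{[\widetilde K_N:\mathbb Q]}\,(\log X+y^2\log y)\ll\log X.$$

When $N\ne N'$ the fields $K_N$ and $K_{N'}$ have coprime degrees, so they are linearly disjoint. Hence, for good $p$, the product $a_N(p)a_{N'}(p)$ is the quantity $a(p)$ for the extension of $K_NK_{N'}$ generated by $\sqrt{\theta_N\theta_{N'}}$. This extension is non-trivial. Indeed, the norm of $\theta_N\theta_{N'}$ down to $K_N$ is a non-zero rational multiple of $\theta_N^{N'}$, which is not a square by Proposition 1(iii). So (4) bounds the inner sum from above by $O(y^2\log y)$.

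Substituting into (6) gives
$$A(X)\ll\frac{\log X\,\log y}y+y^2\log y\ll(\log X)^{2/3}\log\log X,$$
which proves (5). ∎

## 4. The tools needed to count relations

### 4a. A lemma on modules

Let $R=\mathbb F_2[[T]]$. For $u\in R$ write $u^\sigma=u((1+T)^5-1)$. The following is a weak form of a type of estimate due to Sen [11].

**Lemma 4.** *If $u\in R$ has order $j\ge1$ at $T=0$, then $u^\sigma-u$ has order less than $8j$.*

*Proof.* Let $Q$ be the power of $2$ with $4j<Q\le8j$, and put $Y=1+T$. Then $R/T^Q=\mathbb F_2[Y]/(Y^Q-1)$, and $\sigma$ sends $Y^a$ to $Y^{5a}$. If $u^\sigma\equiv u\pmod{T^Q}$, then $u$ is a sum of orbits of monomials modulo $T^Q$.

If $Q/4$ does not divide $a$, then the orbit of $a$ under multiplication by $5$ is stable under adding $Q/2$. The corresponding sum of monomials is thus divisible by $1+Y^{Q/2}=T^{Q/2}$. If $Q/4$ divides $a$, then $Y^a\equiv1\pmod{T^{Q/4}}$. So $u$ is constant modulo $T^{Q/4}$, which is impossible since $1\le j<Q/4$. ∎

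**Proposition 2.** *Let $N\ge2$ be a power of $2$. Let $\mathcal V$ be a finite $\mathbb F_2$-vector space with automorphisms $h,\sigma$ such that $h^N=1$ and $\sigma h\sigma^{-1}=h^5$. If the fixed space $\mathcal V^h$ has dimension at most $\lambda$, where $\lambda\ge1$ is an integer, then*
$$\dim\mathcal V^\sigma\ll\lambda^3\log N.$$

*Proof.* Make $\mathcal V$ an $R$-module by setting $T=h-1$, so that $\sigma(uw)=u^\sigma\sigma(w)$. The *length* of $w\in\mathcal V$ is the least $l\geq 0$ with $T^lw=0$, and it is at most $N$. The map $T^{l-1}$ sends vectors of length at most $l$ into $\mathcal V^h$, and its kernel consists of the shorter vectors. It therefore suffices to show that only $O(\lambda^2\log N)$ lengths occur in $\mathcal V^\sigma$.

This will follow if we show that any $\lambda+1$ positive lengths $l_0<\dots<l_\lambda$ occurring in $\mathcal V^\sigma$ satisfy
$$l_0\le8\lambda(l_\lambda-l_0).\tag{7}$$
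Choose vectors of these lengths, and let $\mathcal W\subset\mathcal V^\sigma$ be their $\mathbb F_2$-span. It has dimension $\lambda+1$, and its non-zero elements have lengths in $[l_0,l_\lambda]$.

By a *relation* we mean a non-zero element of the kernel of $R\otimes_{\mathbb F_2}\mathcal W\to\mathcal V$. Its *order* is the exponent of the highest power of $T$ dividing it, and its *rank* is its rank as a tensor. The finite module $R\mathcal W$ satisfies
$$\dim(R\mathcal W/TR\mathcal W)=\dim(R\mathcal W)^h\le\lambda.$$
So there is a relation of order $0$, and its rank is at most $\lambda+1$.

We now shorten relations, as in Artin's proof of the independence of characters. Take a relation of rank $r$ and order $a<l_0$. After a change of basis over $\mathbb F_2$ and division by a unit of $R$, it reads
$$T^a(w_1+u_2w_2+\dots+u_rw_r)=0,$$
where the $w_i\in\mathcal W$ are independent and each $u_i\in TR$. Multiply by $T^{l_0-1-a}$. Since $T^{l_0-1}w_1\ne0$, we must have $r\ge2$, and some $u_i$ has order at most $l_\lambda-l_0$.

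Now apply $\sigma$ to the relation, divide by the unit $(T^a)^\sigma/T^a$, and subtract the original. We obtain
$$T^a\sum_{i=2}^r(u_i^\sigma-u_i)w_i=0.$$
By Lemma 4 this is a relation of order less than $a+8(l_\lambda-l_0)$, and its rank is less than $r$. The step can be performed at most $\lambda$ times, and it can be repeated as long as the order is below $l_0$. This proves (7). ∎

### 4b. Extensions ramified at half of the primes above 2

From now on we assume the hypotheses of Theorem 2, and constants may depend on $b$ and $c$. The numbers $\alpha,\beta$ are real. Under any $2$-adic embedding they lie in $\mathbb Z_2^*$, with $\alpha\equiv\beta\pmod8$. In particular $-c=\alpha\beta\equiv1\pmod 8$.

So $2$ splits completely in the imaginary abelian field $K=\mathbb Q(\alpha,\sqrt{-c})$. Put $\kappa=\beta/\sqrt{-c}$, so that $\kappa^2=\gamma$ and $\bar\kappa=-\kappa$. We say that a prime above $2$, in $K$ or in an extension of $K$, has *type $+$* or *type $-$* according as $\kappa\equiv1$ or $-1\pmod4$ there. Complex conjugation exchanges the two types.

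Let $N\ge4$ be a power of $2$, and define
$$z^N=\kappa,\qquad M=K(e^{2\pi i/4N}),\qquad L=M(z).$$
If $\kappa$ were a square in $M$, then $\kappa\in aK^{*2}$ for some $a\in\{\pm1,\pm2\}$. Then $-1=\bar\kappa/\kappa$ would be a square in $K$, which is impossible as $K$ embeds in $\mathbb Q_2$.

Hence $L/M$ is cyclic of degree $N$, with generator $h$ say, and $\operatorname{Gal}(L/K(z))\cong(\mathbb Z/4N)^*$. Let $\sigma$ be the element of this last group corresponding to $5$. Then $\sigma h\sigma^{-1}=h^5$.

Let $\mathcal V_N$ be the group of $u\in L^*/L^{*2}$ for which $L(\sqrt u)/L$ is unramified outside the primes of type $-$. It is finite, and it is stable under $h$ and $\sigma$.

**Proposition 3.** *The dimension of $\mathcal V_N^h$ is bounded independently of $N$. Consequently $\dim\mathcal V_N^\sigma\ll\log N$.*

*Proof.* The fields $M$ lie in the cyclotomic $\mathbb Z_2$-extension of the abelian field $K(i)$. The Ferrero–Washington theorem [4] states that the Iwasawa $\mu$-invariant of such an extension vanishes. Equivalently, the $2$-ranks of the class groups $\mathrm{Cl}(M)$ are bounded [14, Proposition 13.23]. The number of primes of $M$ dividing $2c$ is also bounded.

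By the inflation–restriction sequence, the image of $M^*$ in $(L^*/L^{*2})^h$ has index at most $|H^2(\langle h\rangle,\mathbb Z/2)|=2$. It therefore suffices to bound the group $U$ of classes $u\in M^*/M^{*2}$ that map into $\mathcal V_N$.

Such a $u$ has even valuation outside $2c$, because $L/M$ is unramified there. At a prime $\mathfrak p$ of type $+$, the number $\sqrt u$ lies in the compositum of a completion of $L$ with the maximal unramified extension of $M_{\mathfrak p}$. The Galois group of this compositum over $M_{\mathfrak p}$ is abelian with at most two topological generators. So there are at most four possibilities for the local square class of $u$.

Passing to a subgroup of $U$ of bounded index, we may thus assume that $u$ has even valuation everywhere and is a square at every prime of type $+$. At the cost of a further index $|\mathrm{Cl}(M)[2]|$, we may assume that $u$ is a unit. In the CM field $M$, the real units and the roots of unity generate a subgroup of index at most $2$ in the unit group. So, at the cost of a further index $4$, we may assume that $u$ is real.

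By complex conjugation, $u$ is now a square at the primes of type $-$ as well. Hence $M(\sqrt u)/M$ is unramified everywhere, and there are at most $|\mathrm{Cl}(M)[2]|$ such classes. This proves the first statement, and the second follows from Proposition 2. ∎

## 5. Proof of Theorem 2

For a non-empty finite set $I$ of odd integers greater than $1$, put $f=f_I=\prod_{n\in I}\Phi_n$. Then $f(1)$ is odd, and $f(Z^2)=f(Z)f(-Z)$ by (1). Writing $f(Z)=A(Z^2)+ZB(Z^2)$ with $A,B\in\mathbb Z[Z]$, we deduce that
$$f(Z)=A(Z)^2-ZB(Z)^2,\qquad f'(Z)\equiv B(Z)^2\pmod2.\tag{8}$$
Since $f$ is non-constant and squarefree modulo $2$, its derivative is non-zero modulo $2$. Let $\nu(I)$ be the order of vanishing of $f'\bmod2$ at $Z=1$. By (8) it is even, and $B\bmod2$ vanishes there to order $\nu(I)/2$.

**Lemma 5.** *Let $z^N=\kappa$ as in section 4b, and suppose that $N\le\nu(I)\le2N-4$. Then $f(z)$ is not a square in $K(z)$, and $L(\sqrt{f(z)})/L$ is unramified at the primes of type $+$.*

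*Proof.* Normalize valuations above $2$ so that $\operatorname{ord}(2)=1$, and write $\nu=\nu(I)$. The number $z-1$ is a root of $(1+Y)^N-\kappa$.

At a prime of type $+$, this polynomial is congruent to $Y^N+2Y^{N/2}$ modulo $4$. Hence $\operatorname{ord}(z-1)\ge2/N$, and so
$$\operatorname{ord}B(z)\ge\min(\nu/N,1)=1.$$
By (8), the unit $f(z)$ is congruent to a square modulo $4$. Its square root therefore generates an unramified extension.

At a prime of type $-$, the polynomial is Eisenstein over $\mathbb Q_2$. So $z-1$ is a uniformizer of $\mathbb Q_2(z)$, with valuation $1/N$, and so is $z+1$. Here $\operatorname{ord}B(z)=\nu/2N<1$, while $A(z)$ is a unit. By (8),
$$f(z)=(A(z)+B(z))^2-(z+1)B(z)^2-2A(z)B(z).$$
The last two terms have valuations $(\nu+1)/N$ and $1+\nu/2N$. The first of these is the smaller, because $\nu\le2N-4$. Thus $f(z)$ is a square times a unit which differs from $1$ by exactly the $(\nu+1)$th power of a uniformizer, up to a unit. As $\nu+1$ is odd and less than $2N$, the number $f(z)$ is not a square. ∎

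*Proof of Theorem 2.* Let $\mathcal S$ be the space of sets $I$ of odd integers in $[3,X]$ for which $\prod_{n\in I}\phi_n$ is a square, with symmetric difference as addition. By section 2a it suffices to bound $\dim\mathcal S$.

The map $I\mapsto f_I'/f_I$ is an injective linear map from $\mathcal S$ to $\mathbb F_2[[Z-1]]$. So $\dim\mathcal S$ equals the number of distinct values taken by $\nu$ on the non-empty sets in $\mathcal S$. These values are all less than $X^2$.

Fix a power of two $N\ge4$. Suppose that $I_1,\dots,I_r\in\mathcal S$ give distinct values of $\nu$ in $[N,2N-4]$. Every non-empty sum $I$ of them also has $\nu(I)$ in this interval. By Lemma 5, the numbers $f_{I_j}(z)$ are therefore independent in $K(z)^*/K(z)^{*2}$. The map from this group to $L^*/L^{*2}$ has kernel of order $4$, since $\operatorname{Gal}(L/K(z))\cong(\mathbb Z/4N)^*$.

For each $j$, identity (1) gives
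$$\prod_{\eta^{2N}=1}f_{I_j}(\eta z)=f_{I_j}(\gamma)\in K^{*2}.$$
By Lemma 1, $f_{I_j}(z)$ has even valuation at every odd prime. By Lemma 5 its class lies in $\mathcal V_N$, and this class is fixed by $\sigma$. Proposition 3 now yields
$$r\le2+\dim\mathcal V_N^\sigma\ll\log N.$$

The only even number in $[N,2N)$ that we have omitted is $2N-2$. So $\nu$ takes $O(\log N)$ values in $[N,2N)$. Summing over the powers of two $N\le X^2$ gives $\dim\mathcal S\ll(\log X)^2$. ∎

## 6. Open problems

For even $c$, and granting $abc$, two cases of Granville's conjecture remain. Both have $\varphi(n)/n\to0$. In the first $e(n)\to\infty$, and then Lemma 2 requires fields whose degree is too large for our sieve. In the second $\phi_n=\pm p\,\square$ for a large prime $p\mid n$, and then our fields are ramified at $p$.

For odd $c$, our proof of Theorem 2 needs complex conjugation to exchange the two types of primes above $2$. It would be interesting to obtain a polylogarithmic bound without this, for instance for $(17^n-1)/16$, and to include even indices.
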